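# Elementary proofs of Weyl's law and Connes' trace theorem for noncommutative two-tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fathizadeh and Khalkhali proved Weyl's law for the conformally perturbed Laplacian on the noncommutative two-torus, and Connes' trace theorem for classical pseudodifferential operators of order −2. We give a short, direct proof of each theorem at full strength. Weyl's law follows by expanding a spectral projection in the Fourier basis and applying dominated convergence. The trace theorem follows from an absolutely convergent Fourier series and a lattice point count. Neither proof uses symbol calculus, heat kernels, zeta functions, commutator estimates or a Tauberian theorem.

## 1. The theorems

Let $A_\theta$ be the universal $C^*$-algebra generated by unitaries $U,V$ with $VU=e^{2\pi i\theta}UV$. For $n\in\mathbb Z^2$ put $e_n=U^{n_1}V^{n_2}$. Let $\mathfrak t$ be the tracial state with $\mathfrak t(e_n)=0$ for $n\ne0$. Let $\mathcal H_0$ be the completion of $A_\theta$ for the inner product $\langle a,b\rangle=\mathfrak t(b^*a)$. The $e_n$ form an orthonormal basis of $\mathcal H_0$. The algebra $A_\theta^\infty$ consists of the elements with rapidly decreasing coefficients in this basis, and the derivations $\delta_1,\delta_2$ are given by $\delta_je_n=n_je_n$.

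Write $L_n$ for left multiplication by $e_n$. It is unitary, it commutes with all right multiplications, and

$$L_ne_0=e_n,\qquad L_ne_m\in\mathbb C\,e_{n+m}.\tag{1}$$

### The perturbed Laplacian

Fix $\tau\in\mathbb C$ with $\operatorname{Im}\tau>0$, and let $\partial$ be the closure of $\delta_1+\bar\tau\delta_2$ in $\mathcal H_0$. The flat Laplacian $\Delta=\partial^*\partial$ is diagonal:

$$\Delta e_n=Q(n)e_n,\qquad Q(\xi)=|\xi_1+\tau\xi_2|^2 .$$

For $s\ge0$ the region $\{Q<s\}\subset\mathbb R^2$ has area $\pi s/\operatorname{Im}\tau$.

Fix $h=h^*\in A_\theta^\infty$, and put $k=e^{h/2}$ and $\varphi(a)=\mathfrak t(ae^{-h})$. Let $\mathcal H_\varphi$ be the completion of $A_\theta$ for $\langle a,b\rangle_\varphi=\varphi(b^*a)$. The space $\mathcal H^{(1,0)}$ of [CT, FK] is the closed span in $\mathcal H_0$ of the elements $a\,\partial b$ with $a,b\in A_\theta^\infty$. (The inner product used there equals that of $\mathcal H_0$, because $\mathfrak t$ is a trace.) Let $\partial_\varphi$ be $\partial$ viewed as an operator from $\mathcal H_\varphi$ to $\mathcal H^{(1,0)}$. The perturbed Laplacian is $\Delta'=\partial_\varphi^*\partial_\varphi$.

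**Theorem 1 (Weyl's law [FK]).** *The number $N(\lambda)$ of eigenvalues of $\Delta'$ less than $\lambda$, counted with multiplicity, satisfies*

$$N(\lambda)\sim\frac{\pi}{\operatorname{Im}\tau}\,\varphi(1)\,\lambda\qquad(\lambda\to\infty).$$

### Operators of order −2

Let $\rho:\mathbb R^2\to A_\theta^\infty$ be a classical symbol of order $-2$. Its leading term $\rho_{-2}$ is continuous on $\mathbb R^2\setminus\{0\}$ and positively homogeneous of degree $-2$. From the definition of such a symbol we need only the following bounds in the $C^*$-norm:

$$\|\delta_1^i\delta_2^j\rho(\xi)\|\le \frac{C}{1+|\xi|^2}\qquad(i+j\le4),\tag{2}$$

$$\|\rho(\xi)-\rho_{-2}(\xi)\|=O(|\xi|^{-3})\qquad(|\xi|\to\infty).\tag{3}$$

For $s\in\mathbb R^2$ let $\alpha_se_n=e^{is\cdot n}e_n$. Connes' operator with symbol $\rho$ is

$$P_\rho a=(2\pi)^{-2}\iint e^{-is\cdot\xi}\rho(\xi)\,\alpha_s(a)\,ds\,d\xi,\qquad a\in A_\theta^\infty .$$

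By Fourier inversion (see [HLP, I, Proposition 5.9]), this definition reads

$$P_\rho\Big(\sum_n a_ne_n\Big)=\sum_n a_n\,\rho(n)e_n.\tag{4}$$

The noncommutative residue is $\operatorname{res}(P_\rho)=\int_{\mathbb S^1}\mathfrak t(\rho_{-2}(u))\,du$, where $du$ is arc length.

As in [FK], $\mathcal L^{1,\infty}$ is the ideal of compact operators whose singular values $\mu_1\ge\mu_2\ge\cdots$ satisfy

$$\|T\|_{1,\infty}=\sup_{N\ge2}\frac1{\log N}\sum_{j\le N}\mu_j(T)<\infty .$$

**Theorem 2 (trace theorem [FK]).** *The operator $P_\rho$ belongs to $\mathcal L^{1,\infty}(\mathcal H_0)$, and for every Dixmier trace*

$$\operatorname{Tr}_\omega(P_\rho)=\tfrac12\operatorname{res}(P_\rho).$$

## 2. Earlier proofs, and what is new

**Weyl's law.** The proof in [FK] follows [CT]. It constructs a parametrix for the resolvent of $k\Delta k$ in Connes' pseudodifferential calculus with parameter, derives the heat trace expansion, and applies Karamata's theorem.

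McDonald, Sukochev and Zanin [MSZ22] developed an operator-theoretic approach to such laws through a noncommutative Tauberian theorem, in dimension greater than two. Ponge [P26] simplified it and removed the restriction on dimension. His criterion deduces the Weyl law for $k\Delta k$ from flat heat trace asymptotics. Its proof uses double operator integrals, a holomorphic version of a lemma of Connes, Sukochev and Zanin, and a Tauberian argument. More general singular value asymptotics on quantum tori are proved in [SXZ, Z, LZ], using a $C^*$-algebraic principal symbol map.

**The trace theorem.** The commutative theorem is due to Connes [C88]. The proof in [FK] reduces to scalar symbols using the composition formula, norm estimates for operators of order zero, and the irrationality of $\theta$. It then identifies a rotation-invariant measure on the circle and fixes the constant with Weyl's law.

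McDonald, Sukochev and Zanin [MSZ19, Theorem 6.5] and Ponge [P20] extended the result to all dimensions and to larger classes of traces. The first paper constructs a principal symbol homomorphism on a $C^*$-algebra of order-zero operators. The second works in the calculus of [HLP]. It reduces to scalar symbols modulo the closure of a commutator subspace, and then proves a Weyl law for those symbols. One could also invoke the theory of modulated operators [KLPS], which expresses traces through diagonal matrix entries, but that theory contains the difficulty.

**What is new.** These later papers prove more than Theorems 1 and 2. Our contribution is the proofs.

- For Theorem 1 we compute the counting function itself, without passing through a transform of it. A one-line bound, (6) below, supplies the domination. Conjugation by $L_n$ supplies the pointwise limit. The conformal factor is never differentiated or approximated. To my knowledge this proof is new.
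- For Theorem 2 we keep the outline of [FK, P20], namely a reduction to scalar symbols followed by their evaluation, but we remove the pseudodifferential calculus. A single absolutely convergent series gives boundedness, membership in $\mathcal L^{1,\infty}$, and the reduction.

The two proofs are independent of each other, and both hold for every real $\theta$.

Several ingredients are classical. Step 1 of Section 3 is the usual passage from a weighted eigenvalue problem to a Schrödinger operator. Expanding a spectral projection in plane waves is familiar from the Berezin–Li–Yau inequality [LY]. The lemma below is a case of Rellich's theorem on convergence of spectral projections [RS, Theorems VIII.24 and VIII.25], and we include its proof.

## 3. Proof of Weyl's law

**Lemma.** *Let $T_j$ be self-adjoint operators and let $T$ be bounded and self-adjoint. Suppose that $T_jx\to Tx$ for all $x$ in a dense subspace $\mathcal D\subset\bigcap_j\operatorname{Dom}T_j$. Let $\sigma_j,\sigma$ be the spectral measures of $T_j,T$ at a fixed unit vector. If $\sigma(\{0\})=0$, then $\sigma_j((-\infty,0))\to\sigma((-\infty,0))$.*

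*Proof.* For $z=\pm i$ and $y=(T-z)x$ with $x\in\mathcal D$,

$$(T_j-z)^{-1}y-(T-z)^{-1}y=(T_j-z)^{-1}(T-T_j)x\longrightarrow0 .$$

These vectors $y$ are dense and the resolvents have norm at most $1$, so the resolvents converge strongly. The functions $f\in C_0(\mathbb R)$ for which $f(T_j)\to f(T)$ strongly form a closed subalgebra. It contains $(t\pm i)^{-1}$, so it is all of $C_0(\mathbb R)$ by Stone–Weierstrass. Hence the probability measures $\sigma_j$ converge weakly to the probability measure $\sigma$. The claim follows because the boundary of $(-\infty,0)$ is $\sigma$-null. ∎

**Step 1. The counting function as an integral.** Let $W$ be right multiplication by $e^{-h}$ on $\mathcal H_0$. It is bounded, positive and invertible, and $\langle a,b\rangle_\varphi=\langle Wa,b\rangle$. Thus $\mathcal H_\varphi$ is $\mathcal H_0$ with an equivalent norm. The form domain of $\Delta'$ is $\operatorname{Dom}\partial$. It embeds compactly because $Q(n)\to\infty$, so $\Delta'$ has discrete spectrum.

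For $\lambda\ge1$ define, on $\mathcal H_0$,

$$S_\lambda=\lambda^{-1}\Delta-W,\qquad E_\lambda=\mathbf 1_{(-\infty,0)}(S_\lambda).$$

The operators $\Delta'-\lambda$ on $\mathcal H_\varphi$ and $\lambda S_\lambda$ on $\mathcal H_0$ have the same quadratic form,

$$\|\partial x\|^2-\lambda\langle Wx,x\rangle,\qquad x\in\operatorname{Dom}\partial .$$

By the min–max principle, the number of negative eigenvalues of either operator is the largest dimension of a subspace on which this form is negative definite. Therefore

$$N(\lambda)=\operatorname{Tr}E_\lambda=\sum_{n\in\mathbb Z^2}\|E_\lambda e_n\|^2 .$$

Taking integer parts coordinatewise, we rewrite this as

$$\frac{N(\lambda)}\lambda=\int_{\mathbb R^2}F_\lambda(\xi)\,d\xi,\qquad F_\lambda(\xi)=\big\|E_\lambda e_{\lfloor\sqrt\lambda\,\xi\rfloor}\big\|^2 .\tag{5}$$

**Step 2. Domination.** Since $S_\lambda\ge-\|W\|$, the spectral theorem gives $\|E_\lambda S_\lambda e_n\|\le\|W\|$. Applying $E_\lambda$ to the identity $Q(n/\sqrt\lambda)\,e_n=S_\lambda e_n+We_n$, we obtain

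$$Q(n/\sqrt\lambda)\,\|E_\lambda e_n\|\le2\|W\| .\tag{6}$$

Also $\|E_\lambda e_n\|\le1$. The form $Q$ is positive definite, and $|n/\sqrt\lambda-\xi|\le\sqrt2$ when $n=\lfloor\sqrt\lambda\,\xi\rfloor$. Hence

$$F_\lambda(\xi)\le C(1+|\xi|^2)^{-2},$$

with $C$ independent of $\lambda\ge1$. The right side is integrable on $\mathbb R^2$.

**Step 3. The pointwise limit.** Fix $\xi$, and put $n=\lfloor\sqrt\lambda\,\xi\rfloor$ and $T_\lambda=L_n^*S_\lambda L_n$. Since $e_n=L_ne_0$,

$$F_\lambda(\xi)=\big\langle\mathbf 1_{(-\infty,0)}(T_\lambda)e_0,e_0\big\rangle .$$

The operator $W$ commutes with $L_n$. So by (1), for each fixed $m$, as $\lambda\to\infty$,

$$T_\lambda e_m=Q\Big(\frac{n+m}{\sqrt\lambda}\Big)e_m-We_m\longrightarrow(Q(\xi)-W)e_m .$$

Let $\nu$ be the spectral measure of $W$ at $e_0$. Apply the Lemma along any sequence $\lambda\to\infty$, with $T=Q(\xi)-W$ and $\mathcal D$ the span of the $e_m$. It gives

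$$F_\lambda(\xi)\longrightarrow\nu\big((Q(\xi),\infty)\big)$$

unless $Q(\xi)$ is an atom of $\nu$. The exceptional $\xi$ lie on countably many ellipses, so they form a null set.

**Step 4. Integration.** By (5), dominated convergence and Tonelli's theorem,

$$\lim_{\lambda\to\infty}\frac{N(\lambda)}\lambda=\int_{\mathbb R^2}\nu\big((Q(\xi),\infty)\big)\,d\xi=\int\operatorname{Area}\{Q<s\}\,d\nu(s)=\frac\pi{\operatorname{Im}\tau}\int s\,d\nu(s).$$

Finally, $\int s\,d\nu(s)=\langle We_0,e_0\rangle=\mathfrak t(e^{-h})=\varphi(1)$. This proves Theorem 1. ∎

## 4. Proof of the trace theorem

We use only the basic properties of the ideal and of the Dixmier trace [C94, §IV.2; CM, Appendix A]:

- $\mathcal L^{1,\infty}$ is a Banach space. Its norm dominates the operator norm and is unchanged by multiplication by unitaries.
- $\operatorname{Tr}_\omega$ is a continuous linear functional on $\mathcal L^{1,\infty}$. It is invariant under unitary conjugation and vanishes on trace-class operators.
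- If $T\ge0$ is compact and $j\mu_j(T)\to c$, then $T\in\mathcal L^{1,\infty}$ and $\operatorname{Tr}_\omega T=c$.

For a bounded function $f:\mathbb Z^2\to\mathbb C$, let $D_f$ be the diagonal operator $D_fe_n=f(n)e_n$. Homogeneous functions are given the value $0$ at the origin.

**Step 1. Diagonal operators.** Let $g:\mathbb R^2\setminus\{0\}\to\mathbb C$ be continuous and positively homogeneous of degree $-2$. We claim that $D_g\in\mathcal L^{1,\infty}$ and

$$\operatorname{Tr}_\omega D_g=\frac12\int_{\mathbb S^1}g(u)\,du .\tag{7}$$

By linearity we may assume $g>0$. The region

$$B=\{ru:\ u\in\mathbb S^1,\ 0<r<\sqrt{g(u)}\}$$

is Jordan measurable and has area $\frac12\int_{\mathbb S^1}g$. The number of eigenvalues of $D_g$ greater than $1/\lambda$ is the number of lattice points in $\sqrt\lambda\,B$, which is asymptotic to $\lambda\operatorname{Area}B$. Equivalently, $j\mu_j(D_g)\to\operatorname{Area}B$. This proves (7).

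The singular values of a compact $D_f$ are the numbers $|f(n)|$ in decreasing order. Comparison with $g(\xi)=|\xi|^{-2}$ therefore also gives

$$\|D_f\|_{1,\infty}\le C\sup_n\,(1+|n|^2)\,|f(n)| .\tag{8}$$

**Step 2. The Fourier series of $P_\rho$.** Put $c_m(n)=\langle\rho(n),e_m\rangle$. By (2),

$$(1+|m|^2)^2\,|c_m(n)|=\big|\big\langle(1+\delta_1^2+\delta_2^2)^2\rho(n),e_m\big\rangle\big|\le\frac C{1+|n|^2}.$$

So (8) gives $\|L_mD_{c_m}\|_{1,\infty}\le C(1+|m|^2)^{-2}$, and the series $\sum_mL_mD_{c_m}$ converges absolutely in $\mathcal L^{1,\infty}$. Its sum sends $e_n$ to $\sum_mc_m(n)e_me_n=\rho(n)e_n$. By (4),

$$P_\rho=\sum_{m\in\mathbb Z^2}L_mD_{c_m}\in\mathcal L^{1,\infty}.$$

**Step 3. Only $m=0$ contributes.** For $m\ne0$, choose $s$ with $s\cdot m=\pi$. The operator $\alpha_s$ is a diagonal unitary on $\mathcal H_0$, and (1) gives

$$\alpha_s\,L_mD_{c_m}\,\alpha_s^{-1}=-L_mD_{c_m}.$$

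Hence $\operatorname{Tr}_\omega(L_mD_{c_m})=0$, and by continuity $\operatorname{Tr}_\omega P_\rho=\operatorname{Tr}_\omega D_{c_0}$.

Let $g=\mathfrak t\circ\rho_{-2}$. Since $c_0(n)=\mathfrak t(\rho(n))$, the bound (3) shows that $c_0-g$ is summable on $\mathbb Z^2$. Thus $D_{c_0}-D_g$ is trace class, and (7) yields

$$\operatorname{Tr}_\omega P_\rho=\operatorname{Tr}_\omega D_g=\frac12\int_{\mathbb S^1}\mathfrak t(\rho_{-2}(u))\,du=\frac12\operatorname{res}(P_\rho).$$

This proves Theorem 2. ∎

## 5. Two remarks

1. Theorem 1 gives $j\mu_j\big((1+\Delta')^{-1}\big)\to\pi\varphi(1)/\operatorname{Im}\tau$. So every Dixmier trace takes this value on $(1+\Delta')^{-1}$, which is the corollary to Weyl's law in [FK].

2. The computation of $\operatorname{Tr}E_\lambda$ in Section 3 works for any bounded self-adjoint $W$ that commutes with the $L_n$. The only change is that $s$ becomes $\max(s,0)$ in the last integral, so
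$$\lim_{\lambda\to\infty}\lambda^{-1}\operatorname{Tr}\mathbf 1_{(-\infty,0)}(\lambda^{-1}\Delta-W)=\frac\pi{\operatorname{Im}\tau}\,\langle W_+e_0,e_0\rangle .$$
This is the semiclassical Weyl law for bounded potentials on the noncommutative two-torus. The antiunitary $x\mapsto x^*$ commutes with $\Delta$ and turns right potentials into left ones. For $\tau=i$ this law is a case of [MP, Conjecture 8.8], which was settled in [P26]; see also [LZ].
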